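\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Limit sets and the compatibility of bivariate tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The joint extremes of many variables are often modelled two at a time, which leaves open whether the pairwise models belong to any one distribution. We show that, outside a borderline case, the bivariate limit sets decide this question. If they are strictly compatible, an open geometric condition, then any bivariate densities with these limit sets coincide exactly, beyond a finite threshold, with the margins of a single $d$-variate distribution whose univariate margins are exactly exponential or Laplace. If they are incompatible no such densities do, and in the remaining case, which contains asymptotic dependence, some do and some do not. When the sections of the limit sets are intervals, the criterion is a triangle inequality and involves three variables at a time. The joint distribution can be given an arbitrary body and a prescribed limit set, or the Markov property of an arbitrary graph. A threshold of order $\log d$ suffices, this order cannot be improved, and the construction extends to stationary mixing random fields with a prescribed tail at every lag. Gaussian tails are compatible as soon as the $3\times3$ principal minors of the matrix of correlations are positive, so positive definiteness is not needed. For the self-thresholding angular-radial model of Leonelli and Gamerman, all bivariate fits below the asymptotic dependence boundary are compatible in every dimension, and an explicit gauge has exactly their limit sets as projections.
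\end{abstract}

\section{Introduction}\label{sec:intro}

Risk assessments often involve more variables than one extreme value model can describe well, such as the flows at twenty river gauges or the temperatures on a grid. Pairs are much easier. Flexible bivariate models exist for both asymptotic dependence and asymptotic independence \citep{ledford1996,heffernan2004,wadsworth2024}, and their fit can be checked by eye. The probability of an event involving three or more variables needs a joint distribution, however, and one must first know whether the fitted pairs are the margins of any distribution at all.

For whole distributions this is the classical problem of overlapping margins. It always has a solution when the pairs form a forest \citep{vorobev1962}. With cycles, existence is equivalent to an infinite system of inequalities \citep{kellerer1964} and is hard to check even for three copulas \citep{joe1997,durante2007}. An extreme value analysis asks for less, because a tail model is trusted only beyond a threshold. It needs a joint distribution that reproduces each pairwise model outside a bounded set, the body being left free.

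Work on compatibility in the tail has concentrated on the coefficient $\chi$ of asymptotic dependence. \citet{embrechts2016} characterize the matrices of pairwise coefficients through Bernoulli vectors, \citet{fiebig2017} study the polytope they form, and \citet{janssen2023} prove that membership is NP-complete. \citet{milek2026} realizes compatible coefficients at a finite threshold. These results place no restriction on asymptotically independent pairs, for which $\chi$ vanishes, and they match coefficients and not densities.

Asymptotically independent tails are described by the limit set of the scaled sample cloud, whose projections are the limit sets of the subvectors \citep{nolde2014,nolde2022}. Two recent proposals assemble a $d$-variate limit set from smaller ones. \citet{papastathopoulos2026} add gauge functions along a decomposable graph, so that the dependence of the remaining pairs is implied and cannot be chosen. \citet{leonelli2026} use all pairs in their self-thresholding angular-radial (STAR) model, subtracting one deficit per pair from the gauge of independence. Their gauge is not always valid and its projections can differ widely from the pairs, and they list as an open problem a combination whose projections agree with the bivariate fits. Models fitted in either way also miss the standardized margins, for which \citet{grolmusova2026} introduce a correction factor.

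This paper determines when the limit sets guarantee that bivariate tails fit together. We give a geometric condition that is necessary and sufficient for all bivariate densities with given limit sets to be, beyond a threshold, the exact margins of one distribution (Section~\ref{sec:criterion}). Limit sets record only exponential rates, yet the conclusion is equality of densities. For limit sets whose sections are intervals the condition reduces to triples (Section~\ref{sec:triangle}). We then show how much else can be prescribed (Section~\ref{sec:extras}), find the order of the threshold as the dimension grows (Section~\ref{sec:threshold}), and treat random fields (Section~\ref{sec:fields}). Section~\ref{sec:application} applies the results to Gaussian pairs and solves the problem of \citet{leonelli2026}.

\section{Bivariate tails and their limit sets}\label{sec:setting}

Throughout, variables take values in $S$ and have the standard density $p$, which is either exponential, with $S=[0,\infty)$ and $p(a)=e^{-a}$, or Laplace, with $S=\mathbb{R}$ and $p(a)=e^{-|a|}/2$. For a vector, $|x|$ is the maximum norm.

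\subsection{Gauge functions}\label{sec:gauges}

A gauge on $S^r$ is a continuous function, homogeneous of order one and positive away from the origin. A density $f$ \emph{has gauge} $g$ if
\begin{equation}\label{eq:gauge}
-\log f(x)=g(x)+o(|x|),\qquad |x|\to\infty .
\end{equation}
This is the usual sufficient condition for the sample cloud divided by $\log n$ to converge onto $G=\{g\le1\}$ \citep{nolde2022,papastathopoulos2026}. We assume nothing further about the remainder. The gauge of a margin is found by minimizing over the other coordinates, so the gauge of a density with standard margins satisfies
\[
\min\{g(x):x_j=a\}=|a|\qquad\text{for all }j\text{ and all }a\in S .
\]
We call such a gauge \emph{standard}. Its limit set lies in the unit box and touches it at the \emph{contact points}, where $g(x)=|x|=1$. These are the typical positions of the other variables when one variable is large, and give the location coefficients of the conditional extremes model \citep{nolde2022}.

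\subsection{Tail compatibility}\label{sec:tailcomp}

Let $(V,E)$ be a graph on $d$ vertices. Each edge $e=\{j,k\}$ carries a bivariate density $f_e=f_{jk}$ with standard margins and gauge $g_e=g_{jk}$. The family $(f_e)$ is \emph{tail compatible at the threshold} $u$ if there is a random vector $X$ in $S^V$ with standard margins such that
\begin{equation}\label{eq:tailcomp}
X_e\ \text{has density}\ f_e\ \text{on}\ \{y\in S^e:|y|>u\},\qquad e\in E,
\end{equation}
and it is \emph{tail compatible} if this holds for some finite $u$. The region in \eqref{eq:tailcomp} contains every point at which either variable is extreme. All tail summaries of $X_e$, including slowly varying factors and conditional limit laws, are therefore those of $f_e$.

\subsection{Compatible limit sets}\label{sec:compsets}

A \emph{face} is a single vertex or an edge, and for a vertex we put $f_j=p$ and $g_j(a)=|a|$. Let
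\[
g_*(x)=\max_B g_B(x_B),
\]
the maximum being over all faces. The gauges $(g_e)$ are \emph{compatible} if every $y\in S^e$ with $g_e(y)\le1$ extends to a point $x\in S^V$ with $g_*(x)\le1$. Equivalently, the sets $G_e=\{g_e\le1\}$ are the projections of one subset of the unit box. They are \emph{strictly compatible} if the following two conditions hold.
\begin{itemize}
\item[(V)] For each vertex $j$, any values with $|x_j|=1$ and $g_{jk}(x_j,x_k)=1$ for all neighbours $k$ of $j$ extend to a point $x\in S^V$ with $g_B(x_B)<1$ for every face $B$ not containing $j$.
\item[(E)] For each edge $e$, any $y\in S^e$ with $|y|<g_e(y)=1$ extends to a point $x\in S^V$ with $g_B(x_B)<1$ for every face $B\ne e$.
\end{itemize}
Condition (V) concerns the contact points of $G_e$ and condition (E) the rest of its boundary. Both say that an extreme event for one variable, or for one pair, need not force an equally rare event elsewhere. Together they imply compatibility.

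\section{Compatibility of bivariate tails}\label{sec:results}

\subsection{The limit-set criterion}\label{sec:criterion}

The first result treats the case in which every pair has its own model.

\begin{theorem}\label{thm:main}
Let the graph be complete, with $d\ge3$, and let $(g_e)$ be standard gauges. Consider the families $(f_e)$ of bivariate densities with standard margins and these gauges.
\begin{itemize}
\item[(a)] Some such family is tail compatible if and only if the gauges are compatible.
\item[(b)] Every such family is tail compatible if and only if the gauges are strictly compatible.
\end{itemize}
\end{theorem}

The proofs of all results are in the supplementary material. The main step is sufficiency in (b). We build the tail of $X$ from one piece for each variable and one for each pair. The piece of a variable draws it large and draws the others from their conditional laws near the contact points, much as in the simulation scheme of \citet{heffernan2004}. The piece of a pair draws it from the rest of its tail and places the other variables at an extension given by (E). Each piece spills into bivariate margins that are not its own, but strictness makes it land where the target density is exponentially larger. A convergent series of corrections then removes the spill exactly and keeps the density positive.

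By Theorem~\ref{thm:main}, no criterion based on limit sets can decide the case of gauges that are compatible but not strictly so. A limit set containing a corner of the unit box violates (V), so compatible families with an asymptotically dependent pair fall in this case, in keeping with the hardness result of \citet{janssen2023}. The strict case is stable under estimation error.

\begin{proposition}\label{prop:open}
If gauges $(g_e)$ on the complete graph are strictly compatible, there is $\lambda>1$ such that all standard gauges $(g'_e)$ with $g_e/\lambda\le g'_e\le\lambda g_e$ are strictly compatible.
\end{proposition}

Hence, if the true gauges are strictly compatible, models fitted separately to each pair are tail compatible with probability tending to one, provided that they have standard margins and uniformly consistent gauges.

\subsection{A triangle inequality}\label{sec:triangle}

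A bivariate limit set has \emph{interval sections} if it meets every horizontal and every vertical line in an interval, possibly empty. Convex sets have this property, and it is preserved by increasing transformations of the coordinates.

\begin{theorem}\label{thm:triangle}
Let the graph be complete, with $d\ge3$, and let every $G_e$ have interval sections. The gauges are compatible if and only if
\begin{equation}\label{eq:triangle}
\min_{c\in S}\,\max\{g_{jl}(a,c),\,g_{lk}(c,b)\}\le g_{jk}(a,b),\qquad a,b\in S,
\end{equation}
for all distinct $j,k,l$. They are strictly compatible if and only if their restriction to every triple is strictly compatible.
\end{theorem}

Inequality \eqref{eq:triangle} says that $G_{jk}$ is contained in the composition of $G_{jl}$ and $G_{lk}$, viewed as relations. The reduction to triples uses Helly's theorem on the line, an argument due to \citet{vanbeek1995} for row-convex constraint networks. Combined with Theorem~\ref{thm:main}, it certifies the existence of a $d$-variate distribution with prescribed bivariate tails by $O(d^3)$ checks in three dimensions.

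\subsection{Body, limit set and graph}\label{sec:extras}

Given strictly compatible gauges, a \emph{completion} is a gauge $g\ge g_*$ on $S^V$ for which the extensions in (V) and (E) can be chosen with $g(x)=1$. The limit set of a completion projects onto each $G_e$, and $g_*$ is always a completion.

\begin{theorem}\label{thm:glue}
On any finite graph, a family $(f_e)$ with standard margins and strictly compatible gauges is tail compatible. The vector $X$ in \eqref{eq:tailcomp} can be chosen to have a density $f$ with either of the following properties.
\begin{itemize}
\item[(a)] For a given completion $g$, a given density $f_0$ on $S^V$ with standard margins and a given $\varepsilon>0$, the density $f$ has gauge $g$ and $\int|f-f_0|<\varepsilon$.
\item[(b)] The density $f$ satisfies the global Markov property of the graph.
\end{itemize}
\end{theorem}

Part (a) splices any body to the pairwise tails without disturbing the margins, as \citet{aulbach2012} do for a generalized Pareto copula. Part (b) is a nonparametric tail analogue of covariance selection \citep{dempster1972}, and the graph need not be decomposable.

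\subsection{The threshold in $d$ dimensions}\label{sec:threshold}

The number of pairs grows with $d$, and the threshold at which they can all be reproduced has to grow too.

\begin{theorem}\label{thm:logd}
Let $\mathcal{F}$ be a finite set of bivariate densities with standard margins and gauges whose limit sets have interval sections. There is a constant $C$, depending only on $\mathcal{F}$, such that for every $d\ge3$, every family $(f_{jk})_{j<k\le d}$ drawn from $\mathcal{F}$ with strictly compatible triples is tail compatible at the threshold $C\log d$.

The order is sharp. If every pair has Laplace margins and the Gaussian copula with the same correlation $\varrho\in(-1/2,0)$, the conditions hold, and for large $d$ no threshold below $\log\{(d-1)/4\}$ is possible.
\end{theorem}

On the probability scale, the pairwise models can thus be kept exactly beyond marginal exceedance probabilities that are polynomial in $1/d$.

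\subsection{Stationary random fields}\label{sec:fields}

For spatial and temporal data there is one bivariate model for each lag. The condition on triples remains sufficient when the threshold may depend on the lag.

\begin{theorem}\label{thm:field}
For $h\in\Z^m\setminus\{0\}$, let $f_h$ be a bivariate density with standard margins, with $f_{-h}(a,b)=f_h(b,a)$ and with a gauge $g_h$ whose limit set has interval sections. Suppose that the gauges $g_{jk}=g_{k-j}$ are strictly compatible on every triple of sites. Then there are finite thresholds $u_h$ and a stationary mixing random field $(X_j)_{j\in\Z^m}$ with standard margins such that $(X_0,X_h)$ has density $f_h$ on $\{|y|>u_h\}$ for every $h\ne0$.
\end{theorem}

Conversely, the existence of such a field implies \eqref{eq:triangle}, by Theorem~\ref{thm:main}(a). For these tails, the triangle inequality therefore plays the part that positive definiteness plays for covariances.

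\section{Application: pairwise models in $d$ dimensions}\label{sec:application}

\subsection{Gaussian pairs}\label{sec:gauss}

Bivariate Gaussian copulas are the margins of one distribution exactly when their correlations form a positive semidefinite matrix. Their tails obey a much weaker condition.

\begin{proposition}\label{prop:gauss}
Let $d\ge3$, and let $f_{jk}$ have Laplace margins and the Gaussian copula with correlation $\varrho_{jk}\in(-1,1)$, with $\varrho_{jj}=1$. The limit sets have interval sections. If all $3\times3$ principal minors of $(\varrho_{jk})$ are positive, the gauges are strictly compatible and the family is tail compatible. If one of these minors is negative, it is not tail compatible.
\end{proposition}

For example, in every dimension there is a vector with standard normal margins all of whose pairs are exactly Gaussian with correlation $-0.4$ outside a bounded set, although a correlation matrix with these entries exists only for $d\le3$. By Theorem~\ref{thm:field}, there is also a stationary mixing time series whose bivariate tails are exactly Gaussian, with correlation $0.7$ at lag one and zero at all larger lags. An autocorrelation function of that form cannot exceed $0.5$ at lag one.

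\subsection{STAR pairs}\label{sec:star}

On exponential margins, the bivariate STAR model has gauge
\[
g_{jk}(a,b)=\frac{a+b}{\sigma_{jk}\{a/(a+b)\}},\qquad \sigma_{jk}(w)=1+\bar\chi_{jk}\,\tau(w)^{1+\nu_{jk}(w)},
\]
where $\tau(w)=\min(w,1-w)/\max(w,1-w)$, $\bar\chi_{jk}\in[0,1]$, and $\nu_{jk}$ is positive and continuous. Its residual tail dependence coefficient is $\eta_{jk}=(1+\bar\chi_{jk})/2$. With the deficits $D_{jk}(a,b)=a+b-g_{jk}(a,b)$, put
\[
\Phi_U(x)=\sum_{j\in U}x_j-\sum_{j,k\in U,\ j<k}D_{jk}(x_j,x_k),\qquad U\subset V .
\]
\citet{leonelli2026} take $\Phi_V$ as the $d$-variate gauge. In their examples it is invalid for three equal pairs with $\bar\chi_{jk}=0.55$, and in their application the coefficient of one pair moves from $0.55$ in the bivariate fit to $0.85$ in the trivariate one. We replace it by
\begin{equation}\label{eq:sharp}
g^\sharp(x)=\max_{U\subset V}\Phi_U(x),
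\end{equation}
which has the form of the refinement of the Bonferroni bound by \citet{kounias1968}. Call a bivariate gauge \emph{axial} if $g(a,0)=g(0,a)=a$ and $g(a,b)>\max(a,b)$ for $a,b>0$.

\begin{proposition}\label{prop:star}
Any axial gauges on the complete graph are strictly compatible, and $g^\sharp$ is a completion. The gauge of its projection onto any subset of the variables is given by \eqref{eq:sharp} on that subset. It is additive over groups of variables between which the deficits vanish. If the deficits are nonnegative, it equals $\Phi_V$ wherever $\sum_{k\ne j}D_{jk}(x_j,x_k)\le x_j$ for all $j$.

A STAR gauge with $\bar\chi_{jk}<1$ is axial. If the body shape exceeds one and the angular density is positive on $[0,1]$, the STAR copula on exponential margins has that gauge.
\end{proposition}

Such bivariate fits can therefore be chosen freely, with no constraint linking the pairs. By Theorem~\ref{thm:glue} there is a $d$-variate density with exactly exponential margins and gauge $g^\sharp$ whose pairs have exactly the fitted copulas beyond a threshold. In particular, every $\eta_{jk}$ keeps its bivariate value.

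\section{Discussion}\label{sec:discussion}

This paper has shown that the problem of overlapping bivariate margins becomes geometric once it is restricted to the tail. Strictly compatible limit sets can be completed to a joint distribution that retains every detail of the pairwise tails, and under a mild shape condition this is decided by triples, in any dimension and for random fields.

The results have limitations. First, the borderline case is left undecided, and by Theorem~\ref{thm:main} it depends on more than the limit sets. Second, the exact density is given by a geometrically convergent series, and the constant in Theorem~\ref{thm:logd} has not been optimized, so the threshold may exceed those used in practice. Third, we do not know whether the Markov distribution of Theorem~\ref{thm:glue}(b) has a $d$-variate gauge.

Pairs are special in this theory. Suppose that trivariate densities $p(x_0)f_{jk}(x_j,x_k)$ are prescribed outside a bounded set. Conditioning on a large value of $X_0$ shows that the $f_{jk}$ must then be compatible as whole distributions, so the tail problem for triples contains the classical problem for pairs.

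\clearpage
\appendix
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
{\LARGE Supplementary material}
\end{center}

\noindent Section~\ref{supp:construction} gives the construction on which the existence results rest, and Section~\ref{supp:proofs} proves the statements of the paper.

\section{The construction}\label{supp:construction}

\subsection{Preliminaries}\label{supp:prelim}

For a measure or density $P$ on $S^V$, we write $P^B$ for the density of its margin on $B$. Relations between densities hold almost everywhere. By homogeneity and uniform continuity on compact sets, every gauge satisfies
\begin{equation}\label{eq:cont}
g(x+v)=g(x)+o(|x|)\qquad\text{when }v=o(|x|),\ |x|\to\infty .
\end{equation}

\begin{lemma}\label{lem:laplace}
Let $Y$ have a density $h$ with gauge $g$.
\begin{itemize}
\item[(i)] The margin $h^U$ has gauge $g_U(y)=\min\{g(x):x_U=y\}$.
\item[(ii)] For $y\ne0$ and $c>0$, as $t\to\infty$, $P(|Y-ty|\le c)=e^{-tg(y)+o(t)}$ and $P\{g(Y)\ge t\}\le e^{-t+o(t)}$.
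\item[(iii)] Suppose that $g$ is standard and that the univariate margins of $h$ are bounded away from zero and infinity on bounded sets. Let $\varphi_j$ be the increasing map that gives $\varphi_j(Y_j)$ the density $p$. Then $\varphi(Y)$ has a density with gauge $g$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), the lower bounds follow from \eqref{eq:gauge} and \eqref{eq:cont} on integrating over a cube of fixed size, placed at a minimizer or at $ty$. For the upper bounds, $h(x)\le e^{-(1-2\varepsilon)g(x)}e^{-\varepsilon g(x)}$ for large $|x|$. The first factor gives the rate, and the integrals of the second are bounded because $g(x)\ge c'|x|$ with $c'>0$.

For (iii), part (i) gives $h^j(a)=e^{-|a|+o(|a|)}$, and the tail probabilities have the same form. Hence $\varphi_j(a)-a=o(|a|)$ and $\log\varphi_j'(a)=\log h^j(a)-\log p\{\varphi_j(a)\}=o(|a|)$, and both functions are bounded on bounded sets. The density of $\varphi(Y)$ at $\varphi(x)$ is $h(x)/\prod_j\varphi_j'(x_j)=e^{-g(x)+o(|x|)}$, and \eqref{eq:cont} completes the proof.
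\end{proof}

Applying (iii) to $h\propto e^{-g}$ shows that every standard gauge is the gauge of a density with standard margins.

\subsection{Extensions with a uniform gap}\label{supp:gap}

The \emph{base} of an edge is the edge itself, and the base of a vertex consists of the vertex and its neighbours. Define the compact sets of base values
\[
C_j(\delta)=\{y:|y_j|=1,\ g_{jk}(y_j,y_k)\le1+\delta\text{ for all neighbours }k\},\quad
C_e(\delta)=\{y:(1+\delta)|y|\le g_e(y)=1\}.
\]

\begin{lemma}\label{lem:gap}
Let the gauges on a finite graph be strictly compatible, let $g$ be a completion and let $\varepsilon>0$. There are $\delta,\kappa>0$ and, for each face $A$, a Borel map $z_A$ on $C_A(\delta)$ with finitely many values, such that $x=(y,z_A(y))\in S^V$ satisfies $g(x)\le1+\varepsilon$ and
\begin{equation}\label{eq:gap}
g_B(x_B)\le1-2\kappa\qquad\text{for every face }B\not\supset A .
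\end{equation}
\end{lemma}

\begin{proof}
Call a base value $y$ good if it has an extension $x=(y,z)$ with $g(x)<1+\varepsilon$ and $\sup_{B\not\supset A}g_B(x_B)<1$. The same $z$ then serves on a neighbourhood of $y$, with the supremum bounded away from one. By (V), the open set of good values contains $C_j(0)=\bigcap_{\delta>0}C_j(\delta)$, so it contains $C_j(\delta)$ for small $\delta$. By (E), it contains $C_e(\delta)$ for every $\delta>0$. Cover each $C_A(\delta)$ by finitely many of these neighbourhoods, and let $z_A(y)$ be the extension attached to the first one containing $y$.
\end{proof}

\subsection{The pieces}\label{supp:pieces}

We allow a countable $V$, to cover random fields. Take $1\le s_1<s_2<\cdots\to\infty$ and call $(s_n,s_{n+1}]$ \emph{stage} $n$. Every vertex has threshold $u_j=u=s_1$, and every edge has a threshold $u_e$ among the $s_n$. Put
\[
T_B=\{y\in S^B:|y|>u_B\},\qquad K_j(a)=\{k:\{j,k\}\in E,\ u_{jk}<|a|\}.
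\]
The sets $K_j(a)$ are assumed finite. On a finite graph all thresholds will equal $u$, and $K_j(a)$ is the set of neighbours of $j$. We always take $u_e$ so large that $|\log f_e(y)+g_e(y)|\le|y|$ on $T_e$.

Each stage $n$ is given constants $\delta_n,\kappa_n$ and maps $z_{A,n}$ on $C_A(\delta_n)$ satisfying \eqref{eq:gap}, the neighbours of $j$ being those in $K_j(a)$ for $|a|$ in that stage. With $n$ the stage of $|a|$, let
\[
N_{jk}=\{(x_j,x_k)=(a,b):|a|>u_{jk},\ g_{jk}(a,b)\le(1+\delta_n)|a|\},\qquad M_e=T_e\setminus(N_{jk}\cup N_{kj}).
\]
A point of $N_{jk}$, divided by $|a|$, can be completed by contact points to an element of $C_j(\delta_n)$. So \eqref{eq:gap} gives $|b|<|a|$ on $N_{jk}$, and the sets $N_{jk}$, $N_{kj}$ and $M_e$ partition $T_e$. Define
\[
\pi_{jk}(a)=1-\frac1{p(a)}\int(f_{jk}\one_{N_{jk}})(a,b)\,db,\qquad
q_{jk}(b\mid a)=\frac{(f_{jk}\one_{N_{jk}})(a,b)}{p(a)\{1-\pi_{jk}(a)\}} .
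\]

For each face $A$ we define a finite measure $P_A$ on $S^V$. Its base value $y$ is drawn as follows.
\begin{itemize}
\item For $A=e$, the value $y$ has density $f_e\one_{M_e}$.
\item For $A=\{j\}$, the value $y_j$ has density $p\one_{T_j}$. Given $y_j=a$, the values $y_k$, $k\in K_j(a)$, are independent with densities $q_{jk}(\cdot\mid a)$.
\end{itemize}
Let $n$ be the stage of $|y_A|$ and let $L=g_A(y_A)$ be the \emph{level}, so that $y/L\in C_A(\delta_n)$. The remaining coordinates are those of $Lz_{A,n}(y/L)$, each plus an independent uniform variable on $[0,1]$. We write $P_{A,n}$ for the part of $P_A$ in stage $n$.

\begin{lemma}\label{lem:spill}
Fix a finite set of edge densities and $\delta,\kappa>0$. There is $s_0$, depending only on these, with the following property. Suppose that $\delta_n=\delta$, $\kappa_n=\kappa$ and $s_n\ge s_0$, and consider edges whose densities lie in the given set. Then $\pi_{jk}(a)\le e^{-\delta s_n/2}$ in stage $n$. Moreover, if \eqref{eq:gap} holds for the face $B\not\supset A$, then $g_B(x_B)\le(1-\kappa)L$ under $P_{A,n}$, and
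\begin{equation}\label{eq:spill}
P_{A,n}^B\le e^{-\kappa s_n/2}f_B,
\end{equation}
on $T_B$ if $B$ is an edge and on all of $S$ if $B$ is a vertex.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be small. Below, $c$ denotes constants depending only on $\varepsilon$ and the densities. By \eqref{eq:gauge},
\begin{equation}\label{eq:twosided}
c^{-1}e^{-g_B(y)-\varepsilon|y|}\le f_B(y)\le c\,e^{-g_B(y)+\varepsilon|y|},
\end{equation}
on $T_B$ for an edge and on $S$ for a vertex. If $|a|>u_{jk}$ is in stage $n$ and $(a,b)\notin N_{jk}$, then $f_{jk}(a,b)\le c\exp[-(1-\varepsilon)\max\{(1+\delta)|a|,|b|\}]$. Integrating over $b$ gives the bound on $\pi_{jk}$. We may assume that this bound is at most $1/2$, and then \eqref{eq:twosided} gives $q_{jk}(b\mid a)\le c\,e^{\varepsilon|a|}$.

The inequality $g_B(x_B)\le(1-\kappa)L$ follows from \eqref{eq:gap} and \eqref{eq:cont}, and it implies $|x_{A\cup B}|\le L$. Consider the margin of $P_{A,n}$ on $A\cup B$. The density of $x_A$ is at most $c\,e^{-L}$ for a vertex and $c\,e^{-L+\varepsilon L}$ for an edge. When $A$ is a vertex, each of the at most two base coordinates in $B$ contributes a factor $q_{jk}$. Coordinates outside the base have conditional density at most one. The margin therefore has density at most $c\,e^{-L+2\varepsilon L}$. Where it is positive, and $x_B$ lies in the stated region, \eqref{eq:twosided} gives $f_B(x_B)\ge c^{-1}e^{-(1-\kappa)L-\varepsilon L}$. Since $L\ge\max(s_n,|x_{A\setminus B}|)$,
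\[
\frac{P^B_{A,n}}{f_B}\le c\int_{S^{A\setminus B}}e^{-(\kappa-3\varepsilon)\max(s_n,|v|)}\,dv .
\]
The integral has dimension one or two, so for $\varepsilon\le\kappa/12$ the right side is at most $e^{-\kappa s_n/2}$ once $s_n$ is large.
\end{proof}

In particular, every coordinate is at most $L$ in absolute value under $P_A$.

\subsection{Exact correction}\label{supp:correction}

The sum of the pieces has nearly the right margins in the tail, and the next lemma makes them exact.

\begin{lemma}\label{lem:exact}
Suppose that every stage satisfies the conditions of Lemma~\ref{lem:spill}. Let $W\ge1$ be a function with $W(|a|)\ge1+\#K_j(a)$ for all $j$ and $a$, let $P_\circ$ be a measure on $S^V$, and let $0<\theta\le1/18$. Suppose that
\begin{equation}\label{eq:hyp}
\pi_{jk}(a)\le\frac{\theta}{W(|a|)}\quad(|a|>u_{jk}),\qquad
P_\circ^B(y)+\sum_{A\not\subset B}P_A^B(y)\le\frac{\theta f_B(y)}{W(|y|)}\quad(y\in T_B),
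\end{equation}
for all edges $\{j,k\}$ and all faces $B$. Then there are functions $\omega_A$ with values in $[1/2,3/2]$ such that $H=P_\circ+\sum_A\omega_AP_A$ satisfies $H^B=f_B$ on $T_B$ for every face $B$.
\end{lemma}

\begin{proof}
\emph{The operator.} Let $\mathcal{X}$ be the Banach space of families $\psi=(\psi_B)$ of functions on the sets $T_B$ with finite norm $\norm{\psi}=\sup_B\operatorname{ess\,sup}_yW(|y|)|\psi_B(y)|$ that are consistent, in the sense that
\begin{equation}\label{eq:consistent}
\psi_j(a)\,p(a)=\int\psi_{jk}(a,b)f_{jk}(a,b)\,db,\qquad |a|>u_{jk}.
\end{equation}
Put $\bar\psi_{jk}(a)=\int\psi_{jk}(a,b)\,q_{jk}(b\mid a)\,db$. This is the average in \eqref{eq:consistent} conditioned on an event of probability $1-\pi_{jk}(a)$, so
\begin{equation}\label{eq:avg}
|\psi_j(a)-\bar\psi_{jk}(a)|\le2\pi_{jk}(a)\norm{\psi}.
\end{equation}
Define the multipliers
\[
R_e\psi(x)=\psi_e(x_e),\qquad
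R_j\psi(x)=\psi_j(x_j)+\sum_{k\in K_j(x_j)}\{\psi_{jk}(x_j,x_k)-\bar\psi_{jk}(x_j)\}.
\]
Since $|(a,b)|=|a|$ on $N_{jk}$, the choice of $W$ gives $|R_A\psi|\le2\norm{\psi}$ under $P_A$. Let $(\mathcal{L}\psi)_B$ be the margin on $B$ of the signed measure $\sum_A(R_A\psi)P_A$, divided by $f_B$ and restricted to $T_B$. By \eqref{eq:hyp} this measure has finite variation on each set $\{|x_j|>u\}$, so $\mathcal{L}\psi$ satisfies \eqref{eq:consistent}.

\emph{It is close to the identity.} The faces $A\not\subset B$ contribute at most $2\theta\norm{\psi}/W$ to $|(\mathcal{L}\psi)_B|$, by \eqref{eq:hyp}. Now consider $A\subset B$. Given $x_j$, the terms of the sum in $R_j\psi$ are independent and centred under $P_j$. For $B=\{j\}$ the contribution is therefore $\psi_j$. For $B=e=\{j,k\}$, the margin of $P_j$ charges no part of $T_e$ other than $N_{jk}$, because $|x_k|\le|x_j|$ under $P_j$. The contribution is thus $\psi_e$ on $M_e$, and
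\[
\frac{\psi_e(a,b)+\psi_j(a)-\bar\psi_{jk}(a)}{1-\pi_{jk}(a)}\qquad\text{on }N_{jk},
\]
with the symmetric expression on $N_{kj}$. By \eqref{eq:avg}, this differs from $\psi_e$ by at most $3\pi_{jk}\norm{\psi}/(1-\pi_{jk})\le4\theta\norm{\psi}/W$. Hence $\norm{\mathcal{L}-I}\le6\theta$ on $\mathcal{X}$.

\emph{Solution.} The defect $\xi_B=1-(P_\circ+\sum_AP_A)^B/f_B$ is consistent, and $\norm{\xi}\le3\theta$ by \eqref{eq:hyp}. The series $\psi=\sum_{i\ge0}(I-\mathcal{L})^i\xi$ solves $\mathcal{L}\psi=\xi$, with $\norm{\psi}\le3\theta/(1-6\theta)\le1/4$. Take $\omega_A=1+R_A\psi$.
\end{proof}

\section{Proofs}\label{supp:proofs}

Sufficiency in Theorem~\ref{thm:main}(b) is the first statement of Theorem~\ref{thm:glue}, so we begin there.

\subsection{Proof of Theorem~\ref{thm:glue}}\label{supp:proof-glue}

\emph{The tail.} Fix $0<\theta\le1/18$, give every face the threshold $u=s_1$, and take $W\equiv d$. In stage $n$ use Lemma~\ref{lem:gap} with $\varepsilon=1/n$. Choose a nondecreasing $\rho(t)=o(t)$ such that $f_B(y)\ge e^{-g_B(y)-\rho(|y|)}$, for all $y$ if $B$ is a vertex and for all large $|y|$ if $B$ is an edge. Let $P_\circ$ have density
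\[
\exp\{-g(x)-\rho(|x|)-|x|^{1/2}\}\,\one\{|x|>u\}.
\]
Since $g(x)\ge g_B(x_B)$, the ratio $P_\circ^B/f_B$ is at most $\int_{S^{V\setminus B}}\exp\{-\max(u,|v|)^{1/2}\}\,dv$, on $T_B$ for an edge and on $S$ for a vertex. This is at most $\theta/(2d)$ for large $u$. Take the $s_n$ so large that Lemma~\ref{lem:spill} applies, that $g(x)\le(1+2/n)L$ under each $P_{A,n}$, and that
\[
e^{-\delta_ns_n/2}\le\theta/d,\qquad d^2\sum_ne^{-\kappa_ns_n/2}\le\theta/(2d).
\]
There are at most $d^2$ faces, so \eqref{eq:hyp} holds, and for vertices its second inequality holds on all of $S$. Lemma~\ref{lem:exact} gives an absolutely continuous measure $H$, which we identify with its density, with $H^B=f_B$ on every $T_B$. As $P_j$ does not charge $\{|x_j|\le u\}$, we also have $H^j(a)\le3\theta p(a)/2$ for $|a|\le u$.

\emph{The body.} Let $Q=\{x:|x|\le u\}$ and $r_j=p-H^j-(1-2\theta)(f_0\one_Q)^j$. Each $r_j$ is positive for $|a|\le u$ and vanishes elsewhere, and all have the same integral $\beta>0$. Put
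\begin{equation}\label{eq:body}
f(x)=H(x)+(1-2\theta)f_0(x)\one_Q(x)+\beta^{1-d}\prod_jr_j(x_j).
\end{equation}
Then $f^j=p$ for every $j$. The last two terms vanish outside $Q$, so $f^e=f_e$ on $T_e$, which proves tail compatibility.

\emph{Part (a).} We have $\int|f-f_0|=2\int(f_0-f)_+\le4\theta+2de^{-u}$, which can be made as small as we wish. By \eqref{eq:twosided} and the bound on $q_{jk}$, the density of $P_A$ is at most $e^{-L+o(L)}$. Under $P_A$ we have $|x|\le L\le c|x_A|$ for a constant $c$, so the stage tends to infinity with $|x|$, and $g(x)\le L+o(L)$. Hence $f(x)\le e^{-g(x)+o(|x|)}$. The term $P_\circ$ gives the reverse inequality.

\emph{Part (b).} We use the standard maximum entropy argument. Take $g=g_*$, and let $f_0$ be the product of the standard margins. Then $f$ in \eqref{eq:body} is bounded, so its relative entropy $I(f)=\int f\log(f/f_0)$ is finite. The laws having the same margins as $f$ on all faces form a convex set that is closed in total variation. On such a set, relative entropy attains its infimum whenever this is finite \citep[Theorem~2.1]{csiszar1975}. Let $f_*$ be a minimizer.

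Suppose that $V$ is partitioned into $U_1,U_2,U_3$ with no edge between $U_1$ and $U_2$. Let $f'$ have the same margins as $f_*$ on $U_1\cup U_3$ and $U_2\cup U_3$, with $X_{U_1}$ and $X_{U_2}$ conditionally independent given $X_{U_3}$. Then $f'$ lies in the same convex set. By the chain rule, $I(f_*)-I(f')$ is the conditional mutual information of $X_{U_1}$ and $X_{U_2}$ given $X_{U_3}$ under $f_*$. It must vanish, which is the global Markov property.

\subsection{Proof of Theorem~\ref{thm:main}}\label{supp:proof-main}

For an edge $e$, let $\Gamma_e(y)=\min\{\max_{e'\ne e}g_{e'}(x_{e'}):x_e=y\}$. As $d\ge3$, this is a gauge. If $X$ satisfies \eqref{eq:tailcomp} and $X_e$ is within a fixed distance $c$ of $ty$, then $g_{e'}(X_{e'})\ge t\Gamma_e(y)+o(t)$ for some $e'\ne e$. By Lemma~\ref{lem:laplace}(ii),
\begin{equation}\label{eq:forced}
P(|X_e-ty|\le c)\le e^{-t\Gamma_e(y)+o(t)}
\end{equation}
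for large $t$, with a remainder that depends only on $y$, $c$ and the densities $f_{e'}$, $e'\ne e$.

\emph{Part (a).} If a family is tail compatible, the left side of \eqref{eq:forced} is $e^{-tg_e(y)+o(t)}$. So $\Gamma_e\le g_e$, which is compatibility. Conversely, if the gauges are compatible, then $g_*$ is a standard gauge whose minimum over the coordinates outside $e$ is $g_e$. By Lemma~\ref{lem:laplace}, it is the gauge of a density with standard margins, and the bivariate margins of that density form the required family.

\emph{Planting mass.} It remains to find a family that is not tail compatible when (V) or (E) fails. Fix densities $f^0_e$ with standard margins and gauges $g_e$. For $n\ge n_0$, with $n_0$ large, take $\ell_n\ge n^4$ with $\ell_{n+1}\ge3\ell_n$, and put $t_n=(1+1/n)\ell_n$. Given any function $o(t)$ fixed in advance, we can take the $\ell_n$ so large that
\begin{equation}\label{eq:beat}
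e^{-t_n+o(t_n)}=o(e^{-\ell_n}).
\end{equation}
To \emph{plant} points $y_n\in S^e$ with $g_e(y_n)\sim\ell_n$, form the density
\[
\Big(1-\sum_ne^{-\ell_n}\Big)f_e^0+\sum_ne^{-\ell_n}\one_{y_n+[0,1]^2},
\]
which has gauge $g_e$, and transform it to standard margins. By Lemma~\ref{lem:laplace}(iii), the result has gauge $g_e$. The image of the $n$th square has probability at least $e^{-\ell_n}$, and two facts locate it in a coordinate $i\in e$.
\begin{itemize}
\item[(A)] Suppose that $|y_{n,i}|+1\le\ell_n$ for all $n$. The squares add at most $2e^{-|a|}$ to the tail probability beyond $a$, so this probability is between $1/2$ and $5$ times the standard one. Hence $|\varphi_i(a)-a|\le3$ for all $a$, and $|X_i-y_{n,i}|\le4$ on the image of the $n$th square.
\item[(B)] Suppose that $y_{n,i}=\varsigma t_n$ with $|\varsigma|=1$. Before the transformation, the event $\{\varsigma Y_i\ge t_n-1\}$ contains the $n$th square and has probability $e^{-\ell_n}\{1+o(1)\}$. Let $F_n(i,\varsigma)$ be the event that $\varsigma X_i$ exceeds its upper $e^{-\ell_n}$ quantile. Since $\varphi_i$ is increasing, $F_n(i,\varsigma)$ and the image of the square differ by probability $o(e^{-\ell_n})$.
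\end{itemize}
In each case below, the edges not mentioned keep $f_e^0$, and we suppose that $X$ satisfies \eqref{eq:tailcomp}. For large $n$, all bivariate events used lie beyond the threshold.

\emph{Condition (E) fails.} Then $\Gamma_e(y)\ge1$ for some $y$ with $|y|<g_e(y)=1$. Plant $t_ny$ on $e$. By (A), $P(|X_e-t_ny|\le4)\ge e^{-\ell_n}$, which contradicts \eqref{eq:forced} and \eqref{eq:beat}.

\emph{Some limit set contains a corner.} Let $g_{jk}(\varsigma,\varsigma')=1$ with $|\varsigma|=|\varsigma'|=1$. Take a third vertex $l$ and $\alpha,\alpha'$ with $g_{jl}(\varsigma,\alpha)=g_{kl}(\varsigma',\alpha')=1$. Put
\[
b_n=\alpha(\ell_n-2\ell_n^{1/2}),\qquad b_n'=\alpha'(\ell_n-2\ell_n^{1/2})+\ell_n^{1/2}\one\{\alpha=\alpha'\},
\]
so that $|b_n-b_n'|\to\infty$. Plant $t_n(\varsigma,\varsigma')$ on $\{j,k\}$, $(\varsigma t_n,b_n)$ on $\{j,l\}$ and $(\varsigma't_n,b_n')$ on $\{k,l\}$. By (B) on the first edge, $F_n(j,\varsigma)$ and $F_n(k,\varsigma')$ differ by probability $o(e^{-\ell_n})$. By (A) and (B) on the other two edges, given $F_n(j,\varsigma)$, the variable $X_l$ is within $4$ of both $b_n$ and $b_n'$ with probability tending to one. This is impossible.

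\emph{Condition (V) fails and there is no corner.} Then there are distinct $j,k,l$ and values $\varsigma,\alpha_k,\alpha_l$ with $|\alpha_k|,|\alpha_l|<|\varsigma|=1$ and
\[
g_{jk}(\varsigma,\alpha_k)=g_{jl}(\varsigma,\alpha_l)=1\le g_{kl}(\alpha_k,\alpha_l).
\]
Plant $t_n(\varsigma,\alpha_k)$ on $\{j,k\}$ and $t_n(\varsigma,\alpha_l)$ on $\{j,l\}$. By (A) and (B), given $F_n(j,\varsigma)$, the pair $(X_k,X_l)$ is within $4$ of $t_n(\alpha_k,\alpha_l)$ with probability tending to one. Under $f_{kl}^0$ this event has probability at most $e^{-t_n+o(t_n)}$, by Lemma~\ref{lem:laplace}(ii), which contradicts \eqref{eq:beat}.

\subsection{Proof of Proposition~\ref{prop:open}}\label{supp:proof-open}

Take $\delta,\kappa$ from Lemma~\ref{lem:gap}, and $\lambda\in(1,1+\delta]$ with $\lambda^2(1-2\kappa)<1$. Values as in (V) for $(g_e')$ lie in $C_j(\delta)$, so \eqref{eq:gap} gives (V). For (E), let $|y|<g'_e(y)=1$ and $L=g_e(y)\le\lambda$. If $L\ge(1+\delta)|y|$, the extension $Lz_e(y/L)$ serves. Otherwise let $|y|=|y_j|$, and for each $l\notin e$ choose $x_l$ with $g'_{jl}(y_j,x_l)=|y_j|$. Then $x/|y_j|\in C_j(\delta)$, so $g'_B(x_B)<1$ on faces not containing $j$. On the faces other than $e$ that contain $j$, we have $g'_B(x_B)=|y_j|<1$.

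\subsection{Proof of Theorem~\ref{thm:triangle}}\label{supp:proof-triangle}

\emph{An extension property.} Assume \eqref{eq:triangle}, with $V$ finite or countable. Let $y=(y_j,y_k)$ and $r>0$ be such that for each $l\ne j,k$ there is $c$ with
\begin{equation}\label{eq:start}
\max\{g_{jl}(y_j,c),\,g_{kl}(y_k,c)\}\le r .
\end{equation}
Then $y$ extends to $x\in S^V$ with $g_e(x_e)\le r$ for all $e\ne\{j,k\}$. To see this, suppose that $x$ has been defined on a finite set $U\supset\{j,k\}$, and let $l\notin U$. The sets $\{c:g_{il}(x_i,c)\le r\}$, $i\in U$, are intervals. Any two of them meet, by \eqref{eq:start} for the pair $\{j,k\}$ and by \eqref{eq:triangle} for every other pair. Finitely many intervals that meet pairwise have a common point, which we take as $x_l$. The argument holds equally with ``$<r$'' in place of ``$\le r$'' throughout, since the strict sublevel sets are increasing unions of intervals.

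\emph{The two statements.} Necessity follows by restricting extensions to triples, after completing the values in (V) by arbitrary contact points. If \eqref{eq:triangle} holds, the extension property with $r=1$ gives compatibility. If every triple is strictly compatible, then \eqref{eq:triangle} holds, and the strict extension property with $r=1$ gives (E), the vertices being covered by $|x_l|\le g_{jl}(x_j,x_l)$. On the complete graph, each inequality in (V) involves at most three variables.

\subsection{Proof of Theorem~\ref{thm:logd}}\label{supp:proof-logd}

\emph{Upper bound.} Only finitely many strictly compatible triples can be formed from $\mathcal{F}$. By compactness there are $\delta,\kappa>0$ such that on each of them \eqref{eq:gap} holds on $C_j(\delta)$, and \eqref{eq:start} can be satisfied with $r=1-3\kappa$ for every $y\in C_e(\delta)$. For any $d$, the first property gives \eqref{eq:gap} when $A$ is a vertex. When $A$ is an edge, the extension property gives extensions with $g_B(x_B)\le1-3\kappa$ for all $B\ne A$, and a finite cover as in Lemma~\ref{lem:gap} gives \eqref{eq:gap}. Thus $\delta$ and $\kappa$ do not depend on $d$.

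Use a single stage $(u,\infty)$, with $P_\circ=0$, $W\equiv d$ and $\theta=1/18$. The constant $s_0$ of Lemma~\ref{lem:spill} depends only on $\mathcal{F}$. Condition \eqref{eq:hyp}, with its second inequality on all of $S$ for vertices, holds once $u\ge s_0$, $de^{-\delta u/2}\le\theta$ and $d^3e^{-\kappa u/2}\le\theta$. These hold for $u=C\log d$, and \eqref{eq:body} completes the construction.

\emph{Lower bound.} The conditions hold by Proposition~\ref{prop:gauss}, the minors being $(1-\varrho)^2(1+2\varrho)$. Put $\gamma=e^{-u}/2$. The Gaussian gauge is at least $2/(1+\varrho)>2$ on $[1,\infty)^2$, so for all $u$ above some $u_0$ each pair exceeds $(u,u)$ with probability at most $\gamma^2/2$. If \eqref{eq:tailcomp} holds at such a $u$, then
\[
0\le\operatorname{var}\Big(\sum_j\one\{X_j>u\}\Big)\le d\gamma-d(d-1)\gamma^2/2,
\]
whence $u\ge\log\{(d-1)/4\}$. A threshold can always be raised, so thresholds below $u_0$ are also excluded for large $d$.

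\subsection{Proof of Theorem~\ref{thm:field}}\label{supp:proof-field}

Take $V=\Z^m$ with all pairs as edges, and call $|k-j|$ the length of $\{j,k\}$. An edge of length $n$ gets the threshold $s_n$. In stage $n$ the neighbours of $j$ are then the sites within distance $n$, and we take $W=(2n+1)^m$. Let $\mathcal{B}_n$ consist of the vertices and the edges of length at most $n+1$. We define the pieces for the \emph{anchored} faces, $\{0\}$ and $\{0,h\}$ with $h$ lexicographically positive, and obtain the others by translation.

\emph{Extensions with finite support.} Fix $n$. Let $A$ be the vertex $0$ or an anchored edge of length at most $n$, with base values as in (V) or (E). They extend to $x\in S^V$ with $g_B(x_B)<1$ for all $B\not\supset A$. For the vertex, choose arbitrary contact points at the remaining sites; for an edge, use the strict extension property of Section~\ref{supp:proof-triangle}. Now multiply each $x_k$ outside the base by $(1-\varepsilon)(1-|k|/R)_+$. Only finitely many faces of $\mathcal{B}_n$ meet the base, and their inequalities persist for small $\varepsilon$ and large $R$. On any other edge of $\mathcal{B}_n$ the two factors differ by at most $(n+1)/R$. These edges carry finitely many gauges, so their values are at most $1-\varepsilon/2$ for large $R$.

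The extension can thus be taken to have finite support. The covering argument of Lemma~\ref{lem:gap} now gives $\delta_n$, $\kappa_n$ and maps $z_{A,n}$ satisfying \eqref{eq:gap} for $B\in\mathcal{B}_n$. It also gives a centred cube $Q_n^0\subset\Z^m$ containing all bases and supports of the anchored faces in stage $n$. We take these cubes increasing, and let $Q_n$ be $Q_n^0$ enlarged by $n+1$ on all sides. None of these objects depends on the $s_n$.

\emph{Correction.} Take the $s_n$ so large that Lemma~\ref{lem:spill} applies in stage $n$ to the faces of $\mathcal{B}_n$, and that levels in stage $n$ are at most $s_{n+2}$. Under $P_{A,n}$, with $A$ anchored, all coordinates are then at most $s_{n+2}$ in absolute value, and those outside $Q_n^0$ lie in $[0,1]$. Consequently,
\begin{equation}\label{eq:local}
P_{A,n}^B\text{ charges }T_B\text{ only if }B\in\mathcal{B}_n\text{ and }B\subset Q_n,
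\end{equation}
and then only where $W\le(2n+3)^m$. Stage $n$ has at most $(2n+1)^m$ anchored faces. Put $c_n=(2n+3)^{2m}\,\#Q_n$ and $\theta=1/18$, and require also that
\[
c_ne^{-\delta_ns_n/2}\le\theta,\qquad\sum_nc_ne^{-\kappa_ns_n/2}\le\theta,\qquad\sum_nc_ne^{-s_n}\le2^{-m}/12 .
\]
Summing \eqref{eq:spill} over stages and translates gives \eqref{eq:hyp} with $P_\circ=0$. The functions $\omega_A$ of Lemma~\ref{lem:exact} respect translations, since $\mathcal{L}$ and $\xi$ do. Let $H_n$ be the sum of $\omega_AP_{A,n}$ over the anchored faces, and let $\mu_n\le3(2n+1)^me^{-s_n}$ be its mass. The sum of all translates of all the $H_n$ has margin $f_B$ on each $T_B$.

\emph{Placing the pieces.} We use a hard-core thinning in the manner of \citet{matern1986}. Give each site independently the label $n$ with probability $2\mu_n$, and otherwise no label. Call a site $i$ with label $n$ isolated if $i+Q_n$ meets no cube $i'+Q_{n'}$ of another site with label $n'\ge n$. Given the label, isolation fails with probability at most $\sum_{n'}2^{m+1}\mu_{n'}\#Q_{n'}\le1/2$. We can therefore thin the isolated sites independently so that each site is retained with label $n$ with probability exactly $\mu_n$. The cubes of the retained sites are disjoint. Fill each with an independent draw from the translate of $H_n/\mu_n$, restricted to the cube.

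The cubes contribute $v=\sum_n\sum_{i\in Q_n}H_n^i$ to the density at a site. By \eqref{eq:local}, $v(a)=p(a)$ for $|a|>u$, and by \eqref{eq:spill}, $v(a)\le3\theta p(a)/2$ for $|a|\le u$. The integral of $p-v$ is the probability that the site is not covered. Fill the uncovered sites independently from the density proportional to $p-v$. The resulting field has standard margins.

If $X_e\in T_e$, one site of $e$ carries a value beyond $u_e$, so it lies in $i+Q_n^0$ for a retained site $i$ with label $n$. That value is at most $s_{n+2}$, so $e$ has length at most $n+1$ and lies in $i+Q_n$. Together with \eqref{eq:local}, this shows that the density of $X_e$ on $T_e$ is the sum of the margins of all translates of the $H_n$, which is $f_e$. Finally, the field is a translation-equivariant function of independent and identically distributed variables at the sites, so it is stationary and mixing.

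\subsection{Proof of Propositions~\ref{prop:gauss} and~\ref{prop:star}}\label{supp:proof-apps}

\emph{Proposition~\ref{prop:gauss}.} Put $\zeta_j=\operatorname{sign}(x_j)|x_j|^{1/2}$. The normal score of $x_j$ is $2^{1/2}\zeta_j+o(|x|^{1/2})$, so \eqref{eq:gauge} holds with
\[
g_{jk}=(\zeta_j^2-2\varrho_{jk}\zeta_j\zeta_k+\zeta_k^2)/(1-\varrho_{jk}^2).
\]
In the coordinates $\zeta$ the limit sets are ellipses, so they have interval sections. By Theorems~\ref{thm:main} and~\ref{thm:triangle}, it suffices to consider a triple $j,k,l$, with minor $\Delta$.

If $\zeta_j=\pm1$, the conditions $g_{jk}\le1$ and $g_{jl}\le1$ force $\zeta_k=\varrho_{jk}\zeta_j$ and $\zeta_l=\varrho_{jl}\zeta_j$, and then $g_{kl}=1-\Delta/(1-\varrho_{kl}^2)$. So the triple is incompatible if $\Delta<0$, and (V) holds if $\Delta>0$. In the latter case the correlations are the inner products of linearly independent unit vectors $v_j,v_k,v_l$. When $\zeta_i=\langle w,v_i\rangle$, each $g_{ii'}$ is the squared Euclidean length of the projection of $w$ on the span of $v_i$ and $v_{i'}$. A point as in (E) for $\{j,k\}$ corresponds to a unit vector $w$ in the span of $v_j$ and $v_k$, parallel to neither. Such a $w$ lies in neither of the other two planes, so $\zeta_l=\langle w,v_l\rangle$ is the required extension.

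\emph{Proposition~\ref{prop:star}.} The contact points of an axial gauge are $(1,0)$ and $(0,1)$, so extension by zeros satisfies both (V) and (E). Taking $U$ to be a face in \eqref{eq:sharp} gives $g^\sharp\ge g_*$. The deficits vanish on the axes, so $\Phi_U(x)=\Phi_{U\cap U'}(x)$ whenever $x$ vanishes outside $U'$. The minimum of $g^\sharp$ over the coordinates outside $U'$ is therefore attained at zero and equals $\max_{U\subset U'}\Phi_U$. This proves the statement on projections, and shows that $g^\sharp=1$ at the extensions by zeros. If the deficits between groups vanish, then $\Phi_U$ is a sum over the groups and the maximum can be taken in each separately. Adding $j$ to $U$ changes $\Phi_U$ by $x_j-\sum_{k\in U}D_{jk}(x_j,x_k)$, which gives the comparison with $\Phi_V$.

For STAR, $\sigma_{jk}(0)=\sigma_{jk}(1)=1$, and if $\bar\chi_{jk}<1$ then $\sigma_{jk}(w)<1+\tau(w)=1/\max(w,1-w)$ on $(0,1)$. So the gauge is axial. With $r=a+b$, the STAR density is within constant factors of $r^{-1}e^{-g_{jk}(a,b)}$ beyond its threshold curve and of $r^{\alpha-2}$ below it, where $\alpha$ is the body shape. It therefore has gauge $g_{jk}$, and for $\alpha>1$ its margins are bounded away from zero and infinity on bounded sets. Lemma~\ref{lem:laplace}(iii) completes the proof.

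\end{document}
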